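\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Np}{\mathrm{N}\mathfrak{p}}
\newcommand{\Kbar}{\overline{K}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}

\newtheorem{maintheorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{void}[thm]{}
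\theoremstyle{remark}
\newtheorem{notn}[thm]{Notation}
\numberwithin{equation}{section}

\title[Artin's problem for abelian varieties]{Artin's primitive root problem for subgroups of large rank in abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification: 11G10, 11G50, 11R45, 11N36}

\begin{document}

\begin{abstract}
We study the reductions of a group of rational points on an abelian variety of dimension $g$ over a number field. Assuming the Generalized Riemann Hypothesis, we show that the reduction map is surjective for the expected density of primes, provided the group has large rank in every non-zero quotient of the abelian variety. In the geometrically simple case, rank greater than $8g^3-2g$ suffices. This extends to all dimensions a theorem of Gupta--Murty on elliptic curves. The main input is an unconditional lower bound for the order of the reductions, with an exponent that tends to the optimal value $g$ as the rank grows.
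\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the analogue for abelian varieties of Artin's conjecture on primitive roots. For groups of points of large rank on an elliptic curve, Gupta--Murty \cite{GM} settled the problem under the Generalized Riemann Hypothesis (GRH). We do the same in every dimension.

We state the question first and then describe the three steps of the proof.

\subsection{The problem}

\begin{void}[Setup]\label{setup}
Let $A$ be an abelian variety of dimension $g\geq 1$ over a number field $K$, and let $\Gamma\subset A(K)$ be a subgroup of rank $r$. A prime $\p$ of $K$ is \textbf{good} if $A$ has good reduction at $\p$. For such a prime, $A(\F_\p)$ denotes the group of points of the reduction over the residue field, $\Gamma_\p\subset A(\F_\p)$ denotes the image of $\Gamma$, and
\[
C_\p\coloneqq A(\F_\p)/\Gamma_\p .
\]
We call $\Gamma$ \textbf{primitive} at $\p$ if $C_\p=0$.
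\end{void}

With $\mathbb{G}_m$ in place of $A$ and $\Gamma$ cyclic, counting the primes at which $\Gamma$ is primitive is Artin's problem, solved by Hooley \cite{Hooley} under GRH. The elliptic version is due to Lang--Trotter \cite{LT}, and their prediction makes sense in any dimension.

\begin{void}[Expected density]
Let $n$ be squarefree. For $\p\nmid n$, whether $n$ divides $|C_\p|$ is decided by the Frobenius class of $\p$ in the field generated by the $n$-division points of $\Gamma$ (Lemma \ref{frobenius}). The primes with this property therefore have a density $\delta_n$. Inclusion--exclusion suggests that $\Gamma$ is primitive at a set of primes of density
\begin{equation}\label{expected}
\delta(\Gamma)\coloneqq\sum_{n\geq 1}\mu(n)\,\delta_n .
\end{equation}
\end{void}

\begin{thm}[Gupta--Murty \cite{GM}]\label{GM}
Assume GRH. Let $A$ be an elliptic curve over $\Q$ without complex multiplication, and let $\Gamma$ be free of rank $r\geq 18$. Then the primes at which $\Gamma$ is primitive have density $\delta(\Gamma)$.
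\end{thm}

They also treat curves with complex multiplication. For $r>18$ and under GRH, Akbary--Ghioca--Murty \cite{AGM} proved in addition that $|\Gamma_p|\geq p/f(p)$ for almost all $p$, whenever $f$ tends to infinity.

\begin{quest}\label{question}
Do these two statements hold for groups of large rank in abelian varieties of dimension $g\geq 2$?
\end{quest}

\begin{rem}
To our knowledge, neither statement was known for any geometrically simple abelian variety of dimension at least two, whatever the rank. Virdol \cite{Virdol} studied a weaker condition in higher dimension, namely that $C_\p$ can be generated by $2g-1$ elements.
\end{rem}

The rank alone is not the right measure of size, since $\Gamma$ may lie in a proper abelian subvariety. We use the exponent familiar from zero estimates \cite{MW}.

\begin{defn}\label{def rho}
The \textbf{distribution exponent} of $\Gamma$ is
\[
\rho=\rho(\Gamma)\coloneqq\min_{B}\frac{\rk\big((\Gamma+B)/B\big)}{\dim (A_{\Kbar}/B)},
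\]
where $B$ runs over the abelian subvarieties $B\subsetneq A_{\Kbar}$.
\end{defn}

Thus $\rho>0$ if and only if $\Gamma$ is Zariski dense, and $\rho=r/g$ if $A$ is geometrically simple. Our answer to Question \ref{question} is as follows.

\begin{maintheorem}[Theorem \ref{main}]\label{intro main}
Assume GRH and suppose that $\rho(\Gamma)>8g^2-2$. Then the series \eqref{expected} converges absolutely, and there is $\eta>0$ such that
\[
\#\{\p:\ \Np\leq x,\ \Gamma_\p=A(\F_\p)\}=\delta(\Gamma)\Li(x)+O(x^{1-\eta}).
\]
More generally, for every finite abelian group $H$ there is such a formula for the primes with $C_\p\cong H$, and the densities obtained in this way have sum $1$.
\end{maintheorem}

No assumption is made on the endomorphisms of $A$ or on its Galois representations.

\begin{rem}
Like Theorem \ref{GM}, our theorem depends on GRH and says nothing about groups of small rank. In particular the case of a single point remains open. We know no geometrically simple example over $\Q$ with $g\geq2$ that meets the rank condition. However, the condition does not involve $K$, and every abelian variety has such a group over a suitable number field (see Corollary \ref{intro potential}).
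\end{rem}

\subsection{Matthews's theorem}

\begin{void}
GRH controls the divisors $n$ of $|C_\p|$ only up to a small power of $\Np$. Larger divisors have to be excluded by a lower bound for $|\Gamma_\p|$. The classical bound, due to Matthews \cite{Matthews} (see also \cite{GM,AG}), is
\[
|\Gamma_\p|\geq \Np^{\,r/(r+2)-\varepsilon}\qquad\text{for almost all }\p .
\]
It is proved by observing that if $|\Gamma_\p|\leq y$, then one of $O(y)$ non-zero points of height $O(y^{2/r})$ reduces to zero at $\p$. The exponent is below $1$, whereas $|A(\F_\p)|$ is about $\Np^{\,g}$. For $g\geq 2$ the bound therefore allows $|C_\p|>\Np^{\,g-1}$, however large $r$ is. The next theorem removes this obstacle. It is unconditional.
\end{void}

\begin{maintheorem}[Theorem \ref{sieve} and Corollary \ref{lower bound}]\label{intro sieve}
Suppose that $\rho=\rho(\Gamma)>0$. Then for $y\geq 1$,
\[
\sum_{\p:\ |\Gamma_\p|\leq y}\log\Np\ \ll\ y^{\frac1g\left(1+\frac2\rho\right)} .
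\]
Consequently, if $f(t)\to\infty$ as $t\to\infty$, then $|\Gamma_\p|\geq \Np^{\,g\rho/(\rho+2)}/f(\Np)$ for almost all $\p$.
\end{maintheorem}

For geometrically simple $A$ the exponent is $gr/(r+2g)$. When $g\geq2$ this exceeds $r/(r+2)$ for every $r\geq1$, and it tends to $g$ as $r\to\infty$.

\begin{void}
The proof treats all points at once. We evaluate the forms of degree $D$ on $A$ at about $D^g$ points of $\Gamma$ and take the determinant. If $D$ is a large multiple of $y^{1/g}$, the matrix loses half of its rank modulo every prime with $|\Gamma_\p|\leq y$. The zero estimate of Masser--W\"ustholz and Philippon supplies points of small height for which the determinant is non-zero, and the product formula then limits the number of such primes.

This is a higher dimensional form of Gallagher's larger sieve \cite{Gallagher}. The divisibility of interpolation determinants underlies Heath-Brown's method \cite{HB}. The principle that a set occupying few residue classes modulo many primes must lie mostly on a hypersurface of low degree is due to Helfgott--Venkatesh \cite{HV} and Walsh \cite{Walsh}.
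\end{void}

\subsection{Division fields and fixed points}

\begin{void}
The second step bounds the number of primes for which $C_\p$ has an element of order $n$. We construct a Galois set $\Omega_n$ on which the Frobenius of such a prime has many fixed points. By Ribet's Kummer theory, $\Omega_n$ has few orbits. The prime ideal theorem for the fields attached to these orbits then gives a useful bound for $n$ up to about $x^{1/(4g)}$. Passing to subfields to reduce the error in Chebotarev's theorem is a standard device, \emph{cf}.\ \cite{Serre,MMS}.

Theorem \ref{intro sieve} disposes of all $n$ beyond about $x^{2g/(\rho+2)}$. The two ranges overlap exactly when $\rho>8g^2-2$.
\end{void}

\subsection{Positivity of the density}

As in Artin's original problem (\emph{cf}.\ \cite{Lenstra}), the density may vanish. This happens for instance if $A[2]\subset A(K)$ and $\Gamma\subset 2A(K)$. In Section \ref{sec positivity} we show that vanishing can only be caused by finitely many small prime divisors of $|C_\p|$. In the situation of Theorem \ref{intro main}, the set of primes at which $\Gamma$ is primitive is therefore either finite or of positive density. We also obtain a statement with no hypothesis on the rank.

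\begin{cor}[Corollary \ref{potential}]\label{intro potential}
Assume GRH. For every abelian variety $A$ over a number field $K$, there is a finite extension $K'/K$ such that $A(K')\to A(\F_\p)$ is surjective for a set of primes $\p$ of $K'$ of positive density.
\end{cor}

\subsection{Conventions}

\begin{itemize}
\item GRH is the Riemann hypothesis for the Dedekind zeta functions of all number fields. It is assumed only where this is stated.
\item Sets of primes $\p$ consist of good primes, and $\Np=|\F_\p|$. Densities are natural densities, and ``almost all'' means ``outside a set of density zero''. The letter $\ell$ denotes a prime number.
\item We write $\mu$ for the M\"obius function, $\varphi$ for Euler's function, $d_L$ for the absolute discriminant of a number field $L$, and $\Li(x)=\int_2^x dt/\log t$. We always take $x\geq 3$.
\item We put $G_K=\Gal(\Kbar/K)$, with Haar probability measure $\nu$.
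\item Implied constants may depend on $K$, $A$ and $\Gamma$, and on any parameter shown as a subscript.
\end{itemize}

\section{Reductions and Frobenius elements}\label{sec frobenius}

We express $C_\p/nC_\p$ in terms of Galois theory and recall the effective Chebotarev theorem. We keep Setup \ref{setup}.

\begin{notn}
For $n\geq1$ put
\[
n^{-1}\Gamma\coloneqq\{R\in A(\Kbar): nR\in\Gamma\},\qquad K_n\coloneqq K(n^{-1}\Gamma).
\]
The extension $K_n/K$ is Galois and contains $K(A[n])$. It is unramified at the good primes $\p\nmid n$, because multiplication by $n$ is finite \'etale on the abelian scheme over the local ring at $\p$. By the Mordell--Weil theorem $\Gamma$ has a finite set of generators, say with $t$ elements. Then
\begin{equation}\label{degree}
[K_n:K]\leq n^{\kappa},\qquad \kappa\coloneqq4g^2+2gt .
\end{equation}
\end{notn}

\begin{defn}
For $\sigma\in G_K$, the homomorphism $\sigma-1$ maps $n^{-1}\Gamma$ into $A[n]$. We set
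\[
Q_n(\sigma)\coloneqq A[n]\big/(\sigma-1)(n^{-1}\Gamma).
\]
Up to isomorphism, this group depends only on the conjugacy class of $\sigma$ in $\Gal(K_n/K)$.
\end{defn}

For elliptic curves and prime $n$, the following lemma amounts to the criterion of \cite{LT}.

\begin{lem}\label{frobenius}
Let $\p\nmid n$ be a good prime, and let $\sigma\in G_K$ be a Frobenius element at a place of $\Kbar$ above $\p$. Then $C_\p/nC_\p\cong Q_n(\sigma)$.
\end{lem}

\begin{proof}
Let $\widetilde A$ be the group of $\overline{\F}_\p$-points of the reduction, with Frobenius $F$. Consider the subgroups
\[
Y\coloneqq\{z\in\widetilde A: nz\in A(\F_\p)\},\qquad Y_\Gamma\coloneqq\{z\in\widetilde A: nz\in\Gamma_\p\}.
\]
The reduction map $A(\Kbar)\to\widetilde A$ at the given place transforms $\sigma$ into $F$ and is bijective on $n$-torsion. Hence it maps $n^{-1}\Gamma$ onto $Y_\Gamma$, and $Q_n(\sigma)\cong\widetilde A[n]/(F-1)Y_\Gamma$.

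The maps $n$ and $F-1$ are commuting isogenies, so they are surjective on $\widetilde A$, and $Y$ is the kernel of their composite. We obtain two surjections
\[
F-1\colon Y\to\widetilde A[n],\qquad n\colon Y\to A(\F_\p),
\]
with kernels $A(\F_\p)$ and $\widetilde A[n]\subset Y_\Gamma$ respectively. The first identifies $Y/(Y_\Gamma+A(\F_\p))$ with $\widetilde A[n]/(F-1)Y_\Gamma$. The second identifies it with $A(\F_\p)/(\Gamma_\p+nA(\F_\p))=C_\p/nC_\p$.
\end{proof}

\begin{thm}[Lagarias--Odlyzko]\label{chebotarev}
Assume GRH. Let $L/E$ be a Galois extension of number fields with group $G$, and let $Z\subset G$ be stable under conjugation. The number of primes of $E$ of norm at most $x$ that are unramified in $L$ and have Frobenius class in $Z$ is
\[
\frac{|Z|}{|G|}\Li(x)+O\Big(x^{1/2}\big(\log|d_L|+[L:\Q]\log x\big)\Big),
\]
with an absolute implied constant.
\end{thm}

\begin{proof}
See \cite{LO} and \cite[Th\'eor\`eme 4]{Serre}.
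\end{proof}

\begin{lem}\label{discriminant}
Every field $L$ with $K\subset L\subset K_n$ satisfies $\log|d_L|\ll[L:\Q]\log(2n)$.
\end{lem}

\begin{proof}
Root discriminants do not decrease in extensions, so we may take $L=K_n$. For a Galois extension $L/K$, Hensel's bound for the different gives
\[
\frac{\log|d_L|}{[L:\Q]}\leq\frac{\log|d_K|}{[K:\Q]}+\log[L:K]+\sum_\ell\log\ell ,
\]
where $\ell$ runs over the prime numbers below the primes ramified in $L/K$; see \cite[\S1.3]{Serre}. Each such $\ell$ divides $n$ or lies below a bad prime. Now use \eqref{degree}.
\end{proof}

\begin{void}[Inclusion--exclusion]\label{inclusion exclusion}
Let $H$ be a finite abelian group of order $b$. For squarefree $n$ put
\[
\mathcal S_{H,n}\coloneqq\{\p:\ C_\p/bC_\p\cong H\ \text{ and }\ n\text{ divides }|bC_\p|\},
\]
and let $S_{H,n}(x)$ be the number of its elements of norm at most $x$. We have $C_\p\cong H$ if and only if $C_\p/bC_\p\cong H$ and $|bC_\p|=1$. Therefore
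\begin{equation}\label{moebius}
\#\{\p:\ \Np\leq x,\ C_\p\cong H\}=\sum_{n\geq1}\mu(n)\,S_{H,n}(x).
\end{equation}

As $n$ is squarefree, it divides $|bC_\p|$ if and only if it divides $|bC_\p/bnC_\p|$. So membership in $\mathcal S_{H,n}$ depends only on the group $C_\p/bnC_\p$. By Lemma \ref{frobenius}, for $\p\nmid bn$ it depends only on the Frobenius class of $\p$ in $K_{bn}$. Thus $\mathcal S_{H,n}$ has a density $\delta_{H,n}$; for $H=0$ this is the number $\delta_n$ in \eqref{expected}. Under GRH, Theorem \ref{chebotarev}, Lemma \ref{discriminant} and \eqref{degree} give
\begin{equation}\label{small n}
S_{H,n}(x)=\delta_{H,n}\Li(x)+O_H\big(n^\kappa x^{1/2}\log(nx)\big).
\end{equation}
The primes dividing $bn$ are absorbed by the error term.
\end{void}

\section{Zero estimates and the size of the reductions}\label{sec sieve}

Here we prove Theorem \ref{intro sieve}. We assume that $\rho=\rho(\Gamma)>0$. Fix an embedding $A\subset\P^q_K$ given by a symmetric very ample line bundle, and let $h$ be the absolute logarithmic Weil height on $\P^q$.

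\subsection{Interpolation at points of small height}

\begin{thm}[Masser--W\"ustholz, Philippon]\label{zero estimate}
There is a constant $c_1\geq1$, depending only on the embedded variety $A$, with the following property. Let $\Sigma\subset A(\Kbar)$ be a finite set containing $0$. Suppose that a form of degree $D\geq1$ vanishes on the $g$-fold sum $\Sigma+\dots+\Sigma$ but not on all of $A$. Then there is an abelian subvariety $B\subsetneq A_{\Kbar}$ such that
\[
|(\Sigma+B)/B|\leq c_1D^{\,g-\dim B}.
\]
\end{thm}

\begin{proof}
This is \cite[Th\'eor\`eme 2.1]{Philippon} in the case without multiplicities; it refines the main theorem of \cite{MW}. The reference works over $\C$, but every abelian subvariety of $A_\C$ is defined over $\Kbar$.
\end{proof}

\begin{notn}
For $D\geq1$ let $V_D$ be the part of degree $D$ of the homogeneous coordinate ring of $A$. Put $M=\dim_K V_D$, and choose monomials $f_1,\dots,f_M$ that form a basis of $V_D$. By Noether normalization, the coordinate ring contains a polynomial ring in $g+1$ linear forms. Hence
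\begin{equation}\label{hilbert}
D^g/g!\leq M\leq(D+1)^q .
\end{equation}
\end{notn}

\begin{lem}\label{interpolation}
For every $D\geq1$ there are points $z_1,\dots,z_M\in\Gamma$, with coordinate vectors $\mathbf z_1,\dots,\mathbf z_M\in K^{q+1}$, such that
\[
\det\big(f_i(\mathbf z_j)\big)_{1\leq i,j\leq M}\neq0\qquad\text{and}\qquad h(z_j)\ll D^{2/\rho}\quad\text{for all }j .
\]
\end{lem}

\begin{proof}
Let $\gamma_1,\dots,\gamma_r$ generate a subgroup of finite index in $\Gamma$. Put $T=\lceil(c_1D)^{1/\rho}\rceil$ and
\[
\Sigma=\{a_1\gamma_1+\dots+a_r\gamma_r:\ a_i\in\Z,\ 0\leq a_i\leq T\}.
\]
Let $B\subset A_{\Kbar}$ be an abelian subvariety of codimension $e\geq1$. By Definition \ref{def rho}, at least $\rho e$ of the $\gamma_i$ are linearly independent modulo $B$. So
\[
|(\Sigma+B)/B|\geq(T+1)^{\rho e}>(c_1D)^e\geq c_1D^e .
\]
By Theorem \ref{zero estimate}, no non-zero element of $V_D$ vanishes on the $g$-fold sum $\Sigma'=\Sigma+\dots+\Sigma$. The matrix of values of $f_1,\dots,f_M$ at coordinate vectors of the points of $\Sigma'$ therefore has rank $M$. We take for $z_1,\dots,z_M$ the points of a non-zero maximal minor.

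On $A$, the height $h$ differs by a bounded function from the N\'eron--Tate height, which is a quadratic form. Each $z_j$ is a combination of the $\gamma_i$ with coefficients between $0$ and $gT$. Hence $h(z_j)\ll T^2\ll D^{2/\rho}$.
\end{proof}

\subsection{The product formula}

\begin{thm}\label{sieve}
For $y\geq1$ we have
\[
\sum_{\p:\ |\Gamma_\p|\leq y}\log\Np\ \ll\ y^{\frac1g\left(1+\frac2\rho\right)} .
\]
\end{thm}

\begin{proof}
Outside a finite set of primes, the embedding $A\subset\P^q$ extends to the abelian scheme. We discard this finite set, which changes the sum by $O(1)$. Let $\mathcal P$ be the set of remaining primes with $|\Gamma_\p|\leq y$. For $\p\in\mathcal P$, the points of $\Gamma$ have at most $y$ distinct reductions in $\P^q(\F_\p)$.

Take $D=\lceil(2\,g!\,y)^{1/g}\rceil$, so that $M\geq2y$ by \eqref{hilbert}. Let $\Delta\in K^\times$ be the determinant of Lemma \ref{interpolation}.

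Let $v$ run over all primes of $K$ and all embeddings $K\to\C$. We use the absolute value $|a|_\p=\Np^{-\ord_\p a}$ in the first case and the usual one in the second. Let $\|\cdot\|_v$ be the maximum norm on $K^{q+1}$, and put
\[
\Delta_v\coloneqq|\Delta|_v\prod_{j=1}^M\|\mathbf z_j\|_v^{-D}.
\]
This number does not change when the $\mathbf z_j$ are rescaled. The product formula gives
\begin{equation}\label{product formula}
\sum_v\log\Delta_v=-[K:\Q]\,D\sum_{j=1}^Mh(z_j).
\end{equation}
As the $f_i$ are monomials, $\Delta_v\leq M!$ for each embedding $v$, and $\Delta_v\leq1$ for each prime $v$.

Now let $\p\in\mathcal P$, and rescale the $\mathbf z_j$ so that $\|\mathbf z_j\|_\p=1$. The matrix $(f_i(\mathbf z_j))$ is then integral at $\p$. Two of its columns are proportional modulo $\p$ if the corresponding points have the same reduction. So its rank modulo $\p$ is at most $y\leq M/2$. At least $M/2$ of its elementary divisors over the local ring at $\p$ are therefore non-units, and
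\[
\Delta_\p\leq\Np^{-M/2}.
\]

We insert these bounds into \eqref{product formula} and use Lemma \ref{interpolation} and \eqref{hilbert}:
\[
\frac M2\sum_{\p\in\mathcal P}\log\Np\leq[K:\Q]\Big(M\log M+D\sum_{j=1}^Mh(z_j)\Big)\ll MD^{1+2/\rho}.
\]
Since $D\ll y^{1/g}$, the theorem follows.
\end{proof}

\begin{cor}\label{lower bound}
Let $f$ be a positive function with $f(t)\to\infty$ as $t\to\infty$. Then
\[
|\Gamma_\p|\geq\Np^{\,g\rho/(\rho+2)}/f(\Np)\qquad\text{for almost all }\p .
\]
\end{cor}

\begin{proof}
Put $\alpha=g\rho/(\rho+2)$, so that the exponent in Theorem \ref{sieve} is $1/\alpha$. Fix $\varepsilon>0$. For large $x$, an exceptional prime with $x^{1/2}<\Np\leq x$ satisfies $|\Gamma_\p|\leq(\varepsilon x)^\alpha$. By Theorem \ref{sieve} there are $O(\varepsilon x/\log x)$ such primes. There are $O(x^{1/2})$ primes of smaller norm, and $\varepsilon$ is arbitrary.
\end{proof}

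\begin{rem}
The Weil bound gives $|A(\F_\p)|\leq(4\Np)^g$, so the sum in Theorem \ref{sieve} includes all good primes with $\Np\leq y^{1/g}/4$. The exponent can therefore not be lowered below $1/g$.
\end{rem}

\section{Kummer theory \`a la Ribet}\label{sec kummer}

Throughout this section we put $s\coloneqq2g+1$ and assume that $\rho(\Gamma)\geq2gs$. This follows from the hypothesis of Theorem \ref{intro main}, because
\[
8g^2-2-2gs=2(g-1)(2g+1)\geq0 .
\]

\subsection{Independent points}

The first lemma is well known in the theory of locally linearly dependent operators, \emph{cf}.\ \cite{BS}.

\begin{lem}\label{linear algebra}
Let $V,W$ be finite dimensional $\Q$-vector spaces, and let $\Psi\subset\Hom(V,W)$ be a subspace whose non-zero elements all have rank at least $\dim\Psi$. Then the vectors $v$ for which the map $\Psi\to W$, $\psi\mapsto\psi(v)$, is injective form a non-empty Zariski open subset of $V$.
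\end{lem}

\begin{proof}
Openness is clear. Choose $v$ such that $e=\dim\Psi v$ is maximal, and suppose that $e<\dim\Psi$. Take $\psi\neq0$ in $\Psi$ with $\psi(v)=0$, and take $\psi_1,\dots,\psi_e\in\Psi$ whose values at $v$ form a basis of $\Psi v$. As $\psi$ has rank greater than $e$, there is $w\in V$ with $\psi(w)\notin\Psi v$. The vectors
\[
\psi_1(v+tw),\ \dots,\ \psi_e(v+tw),\ \psi(w)
\]
are independent for $t=0$, hence also for some rational $t\neq0$. They lie in $\Psi(v+tw)$, since $\psi(v+tw)=t\psi(w)$. This contradicts the maximality of $e$.
\end{proof}

\begin{lem}\label{dense point}
There is a point $P=(P_1,\dots,P_s)\in\Gamma^s$ whose multiples are Zariski dense in $A^s$.
\end{lem}

\begin{proof}
Put $V=\Gamma^s\otimes\Q$. Let $B$ be a simple isogeny factor of $A_{\Kbar}$, and put $\Psi_B=\Hom(A^s_{\Kbar},B)\otimes\Q$. In characteristic zero $\End(B)$ has rank at most $2\dim B$, and $B$ occurs in $A^s_{\Kbar}$ with multiplicity at most $gs/\dim B$. Hence $\dim\Psi_B\leq2gs$.

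The elements of $\Psi_B$ map $V$ into a fixed finite dimensional subspace of $B(\Kbar)\otimes\Q$. A non-zero homomorphism $A^s_{\Kbar}\to B$ is surjective on one of the $s$ factors. Its rank on $V$ is thus at least $\rho\dim B\geq2gs$, and Lemma \ref{linear algebra} applies to $\Psi_B$.

There are finitely many $B$ up to isogeny, so the resulting open subsets of $V$ have a common point. After clearing denominators we get $P\in\Gamma^s$ such that no non-zero homomorphism from $A^s_{\Kbar}$ to a simple abelian variety maps $P$ to a torsion point. If $\Z P$ were not dense, we could divide $A^s_{\Kbar}$ by the identity component of its closure and pass to a simple quotient. This would give such a homomorphism.
\end{proof}

We fix a point $P$ as in the lemma.

\begin{void}[Kummer map]\label{kummer map}
For $n\geq1$ choose $R_1,\dots,R_s\in A(\Kbar)$ with $nR_i=P_i$. The map
\[
\xi_n\colon\Gal\big(\Kbar/K(A[n])\big)\to A[n]^s,\qquad u\mapsto(uR_i-R_i)_{1\leq i\leq s},
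\]
is a homomorphism and does not depend on the choice of the $R_i$.
\end{void}

\begin{thm}[Ribet, Bertrand]\label{ribet}
If $P\in A^s(K)$ generates a Zariski dense subgroup, there is a constant $c\geq1$ such that the image of $\xi_n$ has index at most $c$ in $A[n]^s$ for every $n\geq1$.
\end{thm}

\begin{proof}
Apply \cite[Theorem 1]{Bertrand} to the abelian variety $A^s$; see also \cite[\S2 and Appendice 2]{Hindry}. The method is that of \cite{Ribet}, whose hypotheses hold for all abelian varieties over number fields by results of Faltings and Serre.
\end{proof}

\subsection{A Galois set with few orbits}

\begin{prop}\label{galois set}
For every $n\geq1$ there is a finite set $\Omega_n$ with an action of $\Gal(K_n/K)$ such that:
\begin{enumerate}
\item $|\Omega_n|\leq n^{2g+s}$;
\item the number of orbits is at most $c\,n^{2g}$;
\item if $Q_n(\sigma)$ has a quotient isomorphic to $\Z/n\Z$, then $\sigma$ has at least $\varphi(n)\,n^s$ fixed points.
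\end{enumerate}
\end{prop}

\begin{proof}
Let $\Gamma_0\subset\Gamma$ be the group generated by $P_1,\dots,P_s$. It is free of rank $s$. With $R_i$ as in \ref{kummer map}, we have $n^{-1}\Gamma_0=A[n]\oplus\bigoplus_i\Z R_i$, so
\[
W_n\coloneqq n^{-1}\Gamma_0/\Gamma_0=A[n]\oplus\bigoplus_{i=1}^s(\Z/n\Z)R_i
\]
as abelian groups. The group $\Gal(K_n/K)$ acts on $W_n$ and preserves $A[n]$. Hence it acts on
\[
\Omega_n\coloneqq\{\lambda\in\Hom(W_n,\Z/n\Z):\ \lambda(A[n])=\Z/n\Z\}.
\]
An element of $\Omega_n$ is given by a surjection $\chi\colon A[n]\to\Z/n\Z$ together with an arbitrary vector $(\lambda(R_i))_i\in(\Z/n\Z)^s$. This proves (1).

Let $u\in\Gal(\Kbar/K(A[n]))$. Replacing $\lambda$ by $\lambda\circ u$ leaves $\chi$ unchanged and translates the vector by $\chi^s(\xi_n(u))$, where $\chi^s\colon A[n]^s\to(\Z/n\Z)^s$ applies $\chi$ to each coordinate. As $\chi^s$ is surjective, Theorem \ref{ribet} shows that these translations form a subgroup of index at most $c$. So the elements with a given $\chi$ lie in at most $c$ orbits, which proves (2).

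In the situation of (3) there are at least $\varphi(n)$ surjections $\chi\colon A[n]\to\Z/n\Z$ that vanish on $(\sigma-1)(n^{-1}\Gamma)$. They vanish on its subgroup $(\sigma-1)W_n$. Each of the $n^s$ extensions $\lambda$ of such a $\chi$ therefore satisfies $\lambda\circ\sigma=\lambda$.
\end{proof}

\begin{notn}
Let $e_\p$ be the exponent of the finite group $C_\p$. Thus $n\mid e_\p$ if and only if $C_\p/nC_\p$ has a quotient isomorphic to $\Z/n\Z$. Every prime in the set $\mathcal S_{H,n}$ of \ref{inclusion exclusion} satisfies $n\mid e_\p$, because $n$ is squarefree and divides $|C_\p|$.
\end{notn}

\begin{cor}\label{convergence}
For every finite abelian group $H$ and every squarefree $n$ we have $\delta_{H,n}\leq c/(n\varphi(n))$. In particular the series
\[
\delta(\Gamma,H)\coloneqq\sum_{n\geq1}\mu(n)\,\delta_{H,n}
\]
converges absolutely, and $\delta(\Gamma,0)=\delta(\Gamma)$.
\end{cor}

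\begin{proof}
The average number of fixed points of an element of $\Gal(K_n/K)$ on $\Omega_n$ equals the number of orbits. So the proportion of elements as in Proposition \ref{galois set}(3) is at most $c\,n^{2g}/(\varphi(n)n^s)=c/(n\varphi(n))$. By Lemma \ref{frobenius} and Chebotarev's theorem, this proportion is the density of the primes with $n\mid e_\p$.
\end{proof}

\section{Counting the primes}\label{sec counting}

We now combine the two previous sections. We assume GRH and $\rho=\rho(\Gamma)>8g^2-2$, and we put
\[
\pi_n(x)\coloneqq\#\{\p:\ \Np\leq x,\ n\mid e_\p\}.
\]

\subsection{Divisors of moderate size}

\begin{prop}\label{moderate}
For all $n\geq1$,
\[
\pi_n(x)\ll\frac{\Li(x)}{n\varphi(n)}+\frac{n^{2g}}{\varphi(n)}\,x^{1/2}\log(nx).
\]
\end{prop}

\begin{proof}
Choose a point in each orbit of $\Omega_n$, and let $L_1,\dots,L_J\subset K_n$ be the fixed fields of their stabilizers. By Proposition \ref{galois set},
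\[
J\leq c\,n^{2g},\qquad\sum_{j=1}^J[L_j:K]=|\Omega_n|\leq n^{2g+s}.
\]
Let $\p\nmid n$ be a good prime. It is unramified in $K_n$, and the fixed points of its Frobenius on the $j$-th orbit correspond to the primes of $L_j$ above $\p$ of norm $\Np$. If $n\mid e_\p$, there are at least $\varphi(n)n^s$ fixed points in all, by Lemma \ref{frobenius} and Proposition \ref{galois set}(3).

Write $\pi_L(x)$ for the number of primes of $L$ of norm at most $x$. Since $O(\log 2n)$ primes of $K$ divide $n$, we find
\[
\pi_n(x)\leq\frac1{\varphi(n)n^s}\sum_{j=1}^J\pi_{L_j}(x)+O(\log2n).
\]
Theorem \ref{chebotarev} for the trivial extensions $L_j/L_j$, together with Lemma \ref{discriminant}, gives
\[
\sum_{j=1}^J\pi_{L_j}(x)\ll n^{2g}\Li(x)+n^{2g+s}x^{1/2}\log(nx).
\]
The claim follows, as $s=2g+1$.
\end{proof}

\subsection{Large divisors}

\begin{prop}\label{tail}
There is $\eta_0>0$ such that for all $w\geq1$,
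\[
\sum_{n>w}\pi_n(x)\ll w^{-1/2}\Li(x)+x^{1-\eta_0}.
\]
\end{prop}

\begin{proof}
Since $\rho+2>8g^2$, we can fix $\beta$ with
\begin{equation}\label{beta}
\frac{2g}{\rho+2}<\beta<\frac1{4g}.
\end{equation}

\emph{Step 1: the terms with $n\leq x^\beta$.} We use Proposition \ref{moderate} and the bound $\varphi(n)\gg n/\log(2n)$. This gives
\[
\sum_{w<n\leq x^\beta}\pi_n(x)\ll w^{-1/2}\Li(x)+x^{1/2+2g\beta}(\log x)^2 .
\]
The exponent $1/2+2g\beta$ is less than $1$ by the second inequality in \eqref{beta}.

\emph{Step 2: the terms with $n>x^\beta$.} Let $\p$ be counted by one of these terms. Then $|C_\p|>x^\beta$. As $|A(\F_\p)|\leq(4x)^g$, it follows that $|\Gamma_\p|\leq4^gx^{g-\beta}$. By Theorem \ref{sieve}, the number of such primes is $O(x^\theta)$, where
\[
\theta=\Big(1-\frac\beta g\Big)\Big(1+\frac2\rho\Big).
\]
The first inequality in \eqref{beta} says that $1-\beta/g<\rho/(\rho+2)$, that is, $\theta<1$. A given prime is counted at most once for each divisor of $e_\p\leq(4x)^g$, hence $O_\varepsilon(x^\varepsilon)$ times. With $\varepsilon=(1-\theta)/2$ we obtain
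\[
\sum_{n>x^\beta}\pi_n(x)\ll x^{(1+\theta)/2}.
\]
The two steps together prove the proposition.
\end{proof}

We can now prove Theorem \ref{intro main}.

\begin{thm}\label{main}
Assume GRH. Let $A$ be an abelian variety of dimension $g\geq1$ over a number field $K$, and let $\Gamma\subset A(K)$ be a subgroup with $\rho(\Gamma)>8g^2-2$.
\begin{enumerate}
\item There is $\eta>0$ such that for every finite abelian group $H$,
\[
\#\{\p:\ \Np\leq x,\ A(\F_\p)/\Gamma_\p\cong H\}=\delta(\Gamma,H)\Li(x)+O_H(x^{1-\eta}).
\]
\item The sum of $\delta(\Gamma,H)$ over all isomorphism classes of $H$ equals $1$.
\item If $f(t)\to\infty$ as $t\to\infty$, then $|\Gamma_\p|\geq\Np^{\,g}/f(\Np)$ for almost all $\p$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) We split the sum \eqref{moebius} at a parameter $w\geq1$. For $n\leq w$ we use \eqref{small n}. For $n>w$ we use $S_{H,n}(x)\leq\pi_n(x)$ and Proposition \ref{tail}. By Corollary \ref{convergence}, the terms with $n>w$ contribute $O(w^{-1/2})$ to the series $\delta(\Gamma,H)$. So the number of primes in question is
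\[
\delta(\Gamma,H)\Li(x)+O_H\big(w^{\kappa+1}x^{1/2}\log(wx)+w^{-1/2}\Li(x)+x^{1-\eta_0}\big).
\]
The choice $w=x^{1/(4\kappa+4)}$ gives (1).

(2) The numbers $\delta(\Gamma,H)$ are densities of disjoint sets, so their sum is at most $1$. By Proposition \ref{tail}, the primes with $e_\p>w$ have upper density $O(w^{-1/2})$. For the other primes $|C_\p|\leq w^{2g}$, because $A(\F_\p)$ is generated by $2g$ elements. Hence
\begin{equation}\label{tight}
\sum_{|H|\leq w^{2g}}\delta(\Gamma,H)\geq1-O(w^{-1/2}).
\end{equation}
Now let $w\to\infty$.

(3) We have $|A(\F_\p)|/\Np^{\,g}\to1$ as $\Np\to\infty$. For fixed $w$, all but finitely many exceptional primes therefore satisfy $|C_\p|>w^{2g}$. By \eqref{tight} they have upper density $O(w^{-1/2})$, and $w$ is arbitrary.
\end{proof}

\section{Positivity of the density}\label{sec positivity}

It remains to decide when $\delta(\Gamma)>0$. We return to the assumptions of Section \ref{sec kummer}. GRH is needed only in Corollary \ref{potential}.

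\begin{notn}
For squarefree $m$ put
\[
X_m\coloneqq\{\sigma\in G_K:\ Q_\ell(\sigma)=0\text{ for all }\ell\mid m\}.
\]
This set is a union of cosets of $\Gal(\Kbar/K_m)$. By Lemma \ref{frobenius}, $\nu(X_m)$ is the density of the primes for which $|C_\p|$ is prime to $m$. So $\nu(X_m)=\sum_{n\mid m}\mu(n)\delta_n$. By Corollary \ref{convergence}, these numbers decrease to $\delta(\Gamma)$ when $m$ runs through the products of the first $k$ prime numbers.

Let $c$ be any constant for which the conclusion of Theorem \ref{ribet} holds, and let $m_0$ be the product of the prime numbers $\ell\leq c$.
\end{notn}

\begin{lem}\label{one prime}
Let $m$ be squarefree, and let $\ell>c$ be a prime number not dividing $m$. Then
\[
\nu(X_{m\ell})\geq\Big(1-\frac1{\ell(\ell-1)}\Big)\,\nu(X_m).
\]
\end{lem}

\begin{proof}
Consider the open subgroups
\[
U\coloneqq\Gal\big(\Kbar/K_m(A[\ell])\big)\ \subset\ U'\coloneqq\Gal\big(\Kbar/K(A[m\ell])\big).
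\]

\emph{Claim.} We have $\xi_\ell(U)=A[\ell]^s$.

On $U'$ we have $\xi_\ell=m\,\xi_{m\ell}$, and multiplication by $m$ maps $A[m\ell]^s$ onto $A[\ell]^s$. So $\xi_\ell(U')$ has index at most $c<\ell$ in the $\ell$-group $A[\ell]^s$, and must be the whole group. For $u\in U'$ and $R\in m^{-1}\Gamma$ we have $u^mR=R+m(uR-R)=R$, so that $u^m\in U$. Hence $\xi_\ell(U)$ contains $m\,\xi_\ell(U')=A[\ell]^s$, as claimed.

Choose $R_i$ with $\ell R_i=P_i$, and fix $\sigma\in G_K$. For $u\in U$,
\[
(\sigma u-1)R_i=\sigma(uR_i-R_i)+(\sigma-1)R_i .
\]
By the claim, the $s$-tuple of these vectors is uniformly distributed in $A[\ell]^s$ as $u$ runs over $U$. If $Q_\ell(\sigma u)\neq0$, all $s$ vectors lie in a common hyperplane of $A[\ell]$. The proportion of such $u$ is therefore at most
\[
\frac{\ell^{2g}-1}{\ell-1}\,\ell^{-s}\leq\frac1{\ell(\ell-1)}.
\]
The lemma follows, because $X_m$ is a union of cosets $\sigma U$.
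\end{proof}

\begin{prop}\label{positivity}
We have
\[
\tfrac13\,\nu(X_{m_0})\leq\delta(\Gamma)\leq\nu(X_{m_0}).
\]
Consequently $\delta(\Gamma)>0$ if and only if there is a good prime $\p\nmid m_0$ such that $|C_\p|$ is prime to $m_0$. In particular, if $\delta(\Gamma)=0$, then $\Gamma$ is primitive at only finitely many primes.
\end{prop}

\begin{proof}
The upper bound is clear. For the lower bound, apply Lemma \ref{one prime} to the prime numbers $\ell>c$ one after another. The product of the factors is at least Artin's constant
\[
\prod_\ell\Big(1-\frac1{\ell(\ell-1)}\Big)=0.3739\ldots>\tfrac13 .
\]
The open set $X_{m_0}$ has positive measure if and only if it is non-empty. By Chebotarev's theorem, this holds if and only if it contains a Frobenius element of a good prime $\p\nmid m_0$. We conclude by Lemma \ref{frobenius}.
\end{proof}

\begin{cor}\label{potential}
Assume GRH. Let $A$ be an abelian variety of dimension $g\geq1$ over a number field $K$. There is a finite extension $K'/K$ such that $A(K')$ is primitive at a set of primes of $K'$ of positive density.
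\end{cor}

\begin{proof}
\emph{Step 1: large rank.} Write $A_{\Kbar}$ as a sum of finitely many simple abelian subvarieties $B_i$. Each group $B_i(\Kbar)$ has infinite rank \cite[Theorem 10.1]{FJ}. After enlarging $K$, we may assume that $A(K)$ contains $8g^3$ linearly independent points of each $B_i$. For every abelian subvariety $B\subsetneq A_{\Kbar}$, some $B_i$ maps to $A_{\Kbar}/B$ with finite kernel. Hence $\rho(A(K))\geq8g^2$. Fix $P$ and $c$ as in Section \ref{sec kummer} for the group $A(K)$.

\emph{Step 2: one primitive reduction.} Fix a finite surjective morphism $\pi\colon A\to\P^g_K$, of degree $d$. Choose a good prime $\p$ of residue characteristic greater than $c\,d^{2g}$, and let $K_\p$ be the completion.

The \'etale locus of $\pi$ is a dense open subset of the smooth variety $A$, so its $K_\p$-points are dense in $A(K_\p)$. On these points $\pi$ is a local homeomorphism to $\P^g(K_\p)$. It follows that the points of $A(K_\p)$ lying over $\P^g(K)$ are dense. They are algebraic of degree at most $d$ over $K$.

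The reduction map $A(K_\p)\to A(\F_\p)$ is surjective with open fibres, and its target is generated by $2g$ elements. So we can lift a set of generators to points defined over a field $K'\subset K_\p$ with $[K':K]\leq d^{2g}$. The inclusion $K'\subset K_\p$ defines a good prime $\p'$ of $K'$ with residue field $\F_\p$, and $A(K')$ is primitive at $\p'$.

\emph{Step 3: conclusion.} Over $K'$, the conclusion of Theorem \ref{ribet} holds for the same point $P$ with the constant $c\,d^{2g}$. The residue characteristic of $\p'$ exceeds this constant. Hence $\delta(A(K'))>0$ by Proposition \ref{positivity}. As $\rho(A(K'))\geq\rho(A(K))>8g^2-2$, Theorem \ref{main} applies over $K'$.
\end{proof}

\begin{thebibliography}{AGM10}

\bibitem[AG09]{AG}
A.~Akbary and D.~Ghioca, \emph{Periods of orbits modulo primes}, J. Number Theory \textbf{129} (2009), 2831--2842.

\bibitem[AGM10]{AGM}
A.~Akbary, D.~Ghioca and V.~K. Murty, \emph{Reductions of points on elliptic curves}, Math. Ann. \textbf{347} (2010), 365--394.

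\bibitem[Ber88]{Bertrand}
D.~Bertrand, \emph{Galois representations and transcendental numbers}, in: New advances in transcendence theory (Durham, 1986), Cambridge Univ. Press, 1988, 37--55.

\bibitem[B\v S99]{BS}
M.~Bre\v sar and P.~\v Semrl, \emph{On locally linearly dependent operators and derivations}, Trans. Amer. Math. Soc. \textbf{351} (1999), 1257--1275.

\bibitem[FJ74]{FJ}
G.~Frey and M.~Jarden, \emph{Approximation theory and the rank of abelian varieties over large algebraic fields}, Proc. London Math. Soc. (3) \textbf{28} (1974), 112--128.

\bibitem[Gal71]{Gallagher}
P.~X. Gallagher, \emph{A larger sieve}, Acta Arith. \textbf{18} (1971), 77--81.

\bibitem[GM86]{GM}
R.~Gupta and M.~R. Murty, \emph{Primitive points on elliptic curves}, Compositio Math. \textbf{58} (1986), 13--44.

\bibitem[HB02]{HB}
D.~R. Heath-Brown, \emph{The density of rational points on curves and surfaces}, Ann. of Math. (2) \textbf{155} (2002), 553--595.

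\bibitem[HV09]{HV}
H.~A. Helfgott and A.~Venkatesh, \emph{How small must ill-distributed sets be?}, in: Analytic number theory: essays in honour of Klaus Roth, Cambridge Univ. Press, 2009, 224--234.

\bibitem[Hin88]{Hindry}
M.~Hindry, \emph{Autour d'une conjecture de Serge Lang}, Invent. Math. \textbf{94} (1988), 575--603.

\bibitem[Hoo67]{Hooley}
C.~Hooley, \emph{On Artin's conjecture}, J. Reine Angew. Math. \textbf{225} (1967), 209--220.

\bibitem[LO77]{LO}
J.~C. Lagarias and A.~M. Odlyzko, \emph{Effective versions of the Chebotarev density theorem}, in: Algebraic number fields (Durham, 1975), Academic Press, 1977, 409--464.

\bibitem[LT77]{LT}
S.~Lang and H.~Trotter, \emph{Primitive points on elliptic curves}, Bull. Amer. Math. Soc. \textbf{83} (1977), 289--292.

\bibitem[Len77]{Lenstra}
H.~W. Lenstra, Jr., \emph{On Artin's conjecture and Euclid's algorithm in global fields}, Invent. Math. \textbf{42} (1977), 201--224.

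\bibitem[MW81]{MW}
D.~W. Masser and G.~W\"ustholz, \emph{Zero estimates on group varieties I}, Invent. Math. \textbf{64} (1981), 489--516.

\bibitem[Mat82]{Matthews}
C.~R. Matthews, \emph{Counting points modulo $p$ for some finitely generated subgroups of algebraic groups}, Bull. London Math. Soc. \textbf{14} (1982), 149--154.

\bibitem[MMS88]{MMS}
M.~R. Murty, V.~K. Murty and N.~Saradha, \emph{Modular forms and the Chebotarev density theorem}, Amer. J. Math. \textbf{110} (1988), 253--281.

\bibitem[Phi86]{Philippon}
P.~Philippon, \emph{Lemmes de z\'eros dans les groupes alg\'ebriques commutatifs}, Bull. Soc. Math. France \textbf{114} (1986), 355--383; errata et addenda, ibid. \textbf{115} (1987), 397--398.

\bibitem[Rib79]{Ribet}
K.~A. Ribet, \emph{Kummer theory on extensions of abelian varieties by tori}, Duke Math. J. \textbf{46} (1979), 745--761.

\bibitem[Ser81]{Serre}
J.-P. Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{54} (1981), 123--201.

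\end{thebibliography}

\end{document}
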